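\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{theoremalpha}{Theorem}
\renewcommand{\thetheoremalpha}{\Alph{theoremalpha}}

\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{question}[theorem]{Question}

\newcommand{\lra}{\longrightarrow}
\newcommand{\noi}{\noindent}
\newcommand{\CC}{\mathbf{C}}
\newcommand{\QQ}{\mathbf{Q}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\JJ}{\mathcal{J}}
\newcommand{\fra}{\mathfrak{a}}
\newcommand{\frb}{\mathfrak{b}}
\newcommand{\frc}{\mathfrak{c}}
\newcommand{\frakm}{\mathfrak{m}}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Tor}{Tor}

\begin{document}

\title{Syzygies of multiplier ideals via hypersurface sections}
\author{Claude}
\date{Autonomous unpublished manuscript}
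\maketitle

\section*{Introduction}

Lazarsfeld, Lee and Smith showed in \cite{LLS} that a minimal first
syzygy of a multiplier ideal on a singular variety cannot lie too deep
in the powers of a parameter ideal. Our aim here is to derive their
theorem from a short induction on the number of parameters.

We begin with some notation and history. Let $X$ be a normal complex
variety of dimension $d\ge 1$, and let $\Delta$ be an effective
$\QQ$-divisor with $K_X+\Delta$ $\QQ$-Cartier. Write $(\OO,\frakm)$ for
the local ring at a point $x\in X$, and let $\JJ\subseteq\OO$ be the
stalk of a multiplier ideal $\JJ((X,\Delta);\frb^\lambda)$. Minimal
generators $h_1,\dots,h_n$ of $\JJ$ determine an exact sequence
\[
0\lra S\lra F\lra \JJ\lra 0, \qquad F=\OO^n .
\]
A \emph{minimal first syzygy} of $\JJ$ is an element of $S$ outside
$\frakm S$. It \emph{vanishes modulo} an ideal $\fra$ if it lies in
$\fra F$. On a smooth variety, Lazarsfeld and Lee \cite{LL} proved that
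no minimal first syzygy vanishes modulo $\frakm^d$, and they gave
similar bounds for higher syzygies. At a singular point this can fail.
The main result of \cite{LLS} is that it remains true at a
Cohen--Macaulay point if one uses a parameter ideal in place of
$\frakm$. We prove that result in the following form, in which the
point $x$ is arbitrary.

\begin{theoremalpha}\label{ThmA}
If $\frc\subseteq\OO$ is an ideal generated by $r\ge1$ elements, then
\[
S\cap\frc^rF\ \subseteq\ \frc S .
\]
In particular, if $z_1,\dots,z_d$ is a system of parameters, then
$(z_1,\dots,z_d)^dF$ contains no minimal first syzygy of $\JJ$.
\end{theoremalpha}

The proof in \cite{LLS}, which is adapted from \cite{LL}, has three
stages. Local vanishing is applied to a Koszul complex on a log
resolution, to show that the Skoda complex is exact. The Skoda complex
is then placed between two other Koszul complexes, to show that a map
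of $\Tor$ modules is zero. Finally, a syzygy is lifted through that map
by comparing two ways of computing $\Tor$.\footnote{The Cohen--Macaulay
hypothesis serves there only to identify $\Tor$ with Koszul homology,
so its removal is a minor matter.} The later treatments of the smooth
case known to us, \cite{Short} and \cite{Kim}, also rest on the Skoda
complex. A related comparison of complexes underlies the recent
Brian\c con--Skoda theorem of \cite{MMRS}.

We start from the same vanishing theorem, but replace all three stages
by one restriction sequence. A general element $z\in\frc$ cuts out a
smooth hypersurface on the resolution. Passing to that hypersurface
lowers $r$ by one and replaces $S$ by $S+zF$. Induction then gives the
theorem modulo $zF$, and this suffices because $z$ is a non-zerodivisor
on $F/S$. No Koszul complex, $\Tor$ module or form of Skoda's theorem
is needed. Carrying vanishing along general hyperplane sections is a
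classical technique, and our model is Mumford's treatment of regularity
\cite[Lecture 14]{Mum}. What we add is the observation that the
inclusion in Theorem~\ref{ThmA} is suited to such an induction, provided
that $F$ is not required to be free.

The same induction bounds the order of vanishing of a syzygy in terms
of the dimension alone.

\begin{theoremalpha}\label{ThmB}
No minimal first syzygy of $\JJ$ lies in $\frakm^{d+1}F$.
\end{theoremalpha}

\noi This is optimal for every $d\ge2$. It sharpens
\cite[Corollary B]{LLS}, where the corresponding ideal is
$\JJ((X,\Delta);\OO_X)_x\cdot\frakm^{2d-1}$.

The restriction sequence is set up in \S1, and Theorem~\ref{ThmA} is
proved in \S2. Theorem~\ref{ThmB} and an example occupy \S3.

\section{Hypersurface Sections on a Log Resolution}

We first recall what we need about multiplier ideals. Suppose that
$X=\Spec R$ is affine, and fix non-zero ideals $\frb,\frc\subseteq R$
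and a real number $\lambda>0$. Let $\mu:Y\to X$ be a log resolution of
$(X,\Delta)$, $\frb$ and $\frc$, with $\frb\OO_Y=\OO_Y(-B)$ and
$\frc\OO_Y=\OO_Y(-C)$. By definition,
\begin{equation}\label{Def}
\JJ((X,\Delta);\frb^\lambda)=H^0(Y,L),\qquad
L=\OO_Y\big(\lceil K_Y-\mu^*(K_X+\Delta)-\lambda B\rceil\big).
\end{equation}
As $X$ is affine, the local vanishing theorem \cite[9.4.17]{PAG}
reads\footnote{This is the relative Kawamata--Viehweg theorem
\cite[Theorem 1-2-3]{KMM}: one has $R^i\mu_*\OO_Y(K_Y+\lceil D\rceil)=0$
for $i>0$ whenever $D$ is a $\mu$-nef $\QQ$-divisor whose fractional
part has simple normal crossing support. Bigness is automatic because
$\mu$ is birational. Take $D=-\mu^*(K_X+\Delta)-\lambda B-mC$, which is
$\mu$-nef since $\OO_Y(-B)$ and $\OO_Y(-C)$ are globally generated. One
may assume that $\lambda$ is rational, as increasing it slightly does
not change $L$.}
\begin{equation}\label{Van}
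H^i\big(Y,L(-mC)\big)=0\qquad\text{for all } i>0,\ m\ge0 .
\end{equation}

For the induction we retain only part of this picture. Let $Y$ be any
smooth complex variety, possibly disconnected or empty, with a morphism
to $\Spec R$. Let $\frc\subseteq R$ be an ideal, and let $L$ be a line
bundle on $Y$. Call the triple $(Y,\frc,L)$ \emph{acyclic} if
$\frc\OO_Y=\OO_Y(-C)$ for an effective divisor $C$, and \eqref{Van}
holds.

\begin{lemma}\label{Cut}
Let $(Y,\frc,L)$ be acyclic, with $\frc=(z_1,\dots,z_r)$ and $r\ge1$.
Put $\frc'=(z_1,\dots,z_{r-1})$. Then there are an element $z$ with
$\frc=\frc'+(z)$, an acyclic triple $(Y',\frc',L')$, and an exact
sequence of $R$-modules
\begin{equation}\label{Seq}
0\lra H^0(Y,L)\overset{z}{\lra}H^0\big(Y,L(-C)\big)\lra H^0(Y',L')\lra0 .
\end{equation}
\end{lemma}

\begin{proof}
Let $z$ be a general $\CC$-linear combination of the $z_i$, so that
$\frc=\frc'+(z)$. The $z_i$ generate the line bundle $\OO_Y(-C)$. By
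Bertini's theorem, the section $z$ of this bundle therefore vanishes
along a smooth divisor $Y'$, possibly empty, having no component in
common with $C$. Put $C'=C|_{Y'}$ and $L'=L(-C)|_{Y'}$. Along $Y'$ the
bundle $\OO_Y(-C)$ is generated by the remaining sections
$z_1,\dots,z_{r-1}$, so $\frc'\OO_{Y'}=\OO_{Y'}(-C')$.

For $m\ge0$, consider the restriction sequence
\[
0\lra L(-mC)\overset{z}{\lra}L\big(-(m+1)C\big)\lra L'(-mC')\lra0 .
\]
The first two terms have no higher cohomology, so neither does the
third. Thus $(Y',\frc',L')$ is acyclic. Taking global sections with
$m=0$ gives \eqref{Seq}.
\end{proof}

\section{Proof of Theorem A}

We prove the required inclusion for every acyclic triple.

\begin{proposition}\label{Main}
Let $(Y,\frc,L)$ be acyclic, with $\frc$ generated by $r\ge1$ elements.
Let $\pi:F\to H^0(Y,L)$ be any surjection of $R$-modules, with kernel
$S$. Then $S\cap\frc^rF\subseteq\frc S$.
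\end{proposition}

\begin{proof}
Take $z$ and $(Y',\frc',L')$ as in Lemma~\ref{Cut}. Multiplication by
$z$ is injective on $F/S=H^0(Y,L)$, so
\begin{equation}\label{Div}
S\cap zF\ =\ zS .
\end{equation}
This settles the case $r=1$, and we continue by induction on $r$. Set
\[
F'=\pi^{-1}H^0\big(Y,L(-C)\big),\qquad S'=S+zF .
\]
Then $\frc F\subseteq F'$, because $\frc\OO_Y=\OO_Y(-C)$. By
\eqref{Seq}, $F'$ maps onto $H^0(Y',L')$ with kernel
$\pi^{-1}\big(zH^0(Y,L)\big)=S'$.

Now suppose that $r\ge2$, and let $g\in S\cap\frc^rF$. Since
$\frc=\frc'+(z)$, the element $g$ is congruent modulo $zF$ to some
$g'\in(\frc')^rF\subseteq(\frc')^{r-1}F'$. This $g'$ lies in $S+zF=S'$,
so the inductive hypothesis gives
\[
g'\ \in\ S'\cap(\frc')^{r-1}F'\ \subseteq\ \frc'S'\ \subseteq\ \frc S+zF .
\]
Hence $g-s\in zF$ for some $s\in\frc S$. As $g-s$ also lies in $S$, it
lies in $zS$ by \eqref{Div}. Therefore $g\in\frc S$.
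\end{proof}

To deduce Theorem~\ref{ThmA}, we may assume that $\frc\ne0$. Replace
$X$ by an affine neighborhood $\Spec R$ of $x$ on which the $r$
generators of $\frc$ are regular, and on which $h_1,\dots,h_n$ generate
the multiplier ideal. By \eqref{Def} and \eqref{Van}, the proposition
applies to the surjection $R^n\to H^0(Y,L)$ defined by the $h_i$.
Localizing at $x$ gives $S\cap\frc^rF\subseteq\frc S$. If $\frc$ is
generated by a system of parameters, then $r=d$ and
$\frc S\subseteq\frakm S$, so no element of $S\cap\frc^dF$ is a minimal
syzygy. \qed

\section{Complements and Examples}

The maximal ideal may need many generators, but it has a reduction with
only $d$ of them. This is enough for the induction, at the cost of one
extra power.

\begin{proof}[Proof of Theorem~\ref{ThmB}]
In the setting of Proposition~\ref{Main}, allow $r\ge0$, and let
$\fra\supseteq\frc$ be an ideal of $R$ with $\fra\OO_Y=\OO_Y(-C)$. We
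claim that
\[
S\cap\fra^{r+1}F\ \subseteq\ \fra S .
\]
If $r=0$ then $\frc=0$, so $Y$ is empty, $S=F$, and the claim is clear.
If $r\ge1$, define $z$, $Y'$, $F'$ and $S'$ as before. Then
$\fra\OO_{Y'}=\OO_{Y'}(-C')$ and $\fra F\subseteq F'$, so by induction
\[
S\cap\fra^{r+1}F\ \subseteq\ S'\cap\fra^rF'\ \subseteq\ \fra S'
\ \subseteq\ \fra S+zF .
\]
The claim now follows from \eqref{Div}, since $z\in\fra$.

The residue field of $\OO$ is infinite, so by \cite{NR} there is an
ideal $\frc\subseteq\frakm$ with $d$ generators such that
$\frc\frakm^k=\frakm^{k+1}$ for some $k$. This equality holds on a small
affine neighborhood of $x$. On a log resolution where both ideals
become invertible, it gives $\frakm\OO_Y=\frc\OO_Y$. Apply the claim
with $\fra=\frakm$ and $r=d$, and localize as in \S2.
\end{proof}

The exponent $d$ in Theorem~\ref{ThmA} is already optimal at smooth
points \cite[Example 2.3]{LL}. For Theorem~\ref{ThmB} we use cones over
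hypersurfaces, following \cite[Example 3.1]{LLS}, which treats $d=2$.

\begin{example}
Let $d\ge2$, let $X\subseteq\CC^{d+1}$ be defined by
$f=x_0^{d+1}+\dots+x_d^{d+1}$, and let $x$ be the origin. The blow-up of
$x$ is a log resolution whose exceptional divisor has discrepancy $-1$.
So the multiplier ideal of the unit ideal, with $\Delta=0$, is
$\JJ=\frakm=(x_0,\dots,x_d)$. It has the syzygy
$g=(x_0^d,\dots,x_d^d)\in\frakm^dF$.

To see that $g$ is minimal, lift an arbitrary syzygy to germs
$g_0,\dots,g_d$ on $\CC^{d+1}$, and write $\sum x_ig_i=uf$. The value
$u(0)$ does not depend on the lift. It defines an $\OO$-linear map
$S\to\OO/\frakm$ sending $g$ to $1$, so $g\notin\frakm S$. Thus $d+1$
cannot be lowered to $d$ in Theorem~\ref{ThmB}. \qed
\end{example}

Like the argument of \cite{LLS}, ours treats only first syzygies. We
leave open the following form of a problem raised there.

\begin{question}
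Let $z_1,\dots,z_d$ be a system of parameters at a Cohen--Macaulay
point, and let $2\le p\le d-1$. Can a minimal $p$-th syzygy of a
multiplier ideal vanish modulo $(z_1,\dots,z_d)^{d+1-p}$?
\end{question}

\end{document}
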